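\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\ff}{\mathbb F}
\renewcommand{\gg}{\mathbb G}
\newcommand{\hh}{\mathbb H}
\newcommand{\kk}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ho}{\mathsf H^1}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbf 1}
\newcommand{\oc}[1]{\mathopen{]\!]}#1\mathclose{]\!]}}
\newcommand{\cro}[1]{\langle #1\rangle}
\newcommand{\uX}{\underline X}

\title{\Large\bf An enlargement of filtration formula\\ for partitions in space and time}
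\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeanblanc, Li and Song computed the drift of an $\ff$-martingale in an enlargement $\gg$ that agrees with known filtrations on the sets of a finite partition of $\Omega$. We let the partition be countable and depend on time. Its pieces may be random intervals that are neither adapted nor locally finite, together with a remainder of arbitrary shape. We obtain a necessary and sufficient condition for the semimartingale property and identify the drift, with no integrability assumption. The result also covers partitions of bounded size that depend on time in any way, if $\gg$ agrees with $\ff$ on each piece. Counterexamples show that the criterion fails for general measurable partitions, even finite ones.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(\Omega,\mathcal A,\P)$ is a complete probability space and all filtrations satisfy the usual conditions. We write $H\centerdot X$ for the stochastic integral and $\cP(\ff)$ for the predictable $\sigma$-algebra of $\ff$ on $\Omega\times(0,\infty)$. The dual predictable projection of $V$ is $V^{p,\ff}$. The \emph{drift} of a special semimartingale is the predictable term of finite variation in its canonical decomposition. Random sets are compared up to evanescent sets.

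Let $\ff\subset\gg$ and let $M$ be an $\ff$-local martingale. One wants to know whether $M$ is a $\gg$-semimartingale and, if so, what its drift is. The hypothesis $(H')$ says that the first answer is positive for every $M$. Jeanblanc, Li and Song \cite{JLS} consider a finite partition of $\Omega$ into events $B_i$ such that $\gg$ coincides on $B_i$ with a filtration $\ff^i\supset\ff$. They prove that a martingale $M$ which is an $\ff^i$-semimartingale with drift $K^i$ for each $i$ is a $\gg$-semimartingale with drift
\begin{equation}\label{jls}
\sum_i(\I_{B_i}\widehat V^i)^{p,\gg},\qquad
\widehat V^i=K^i+\frac1{p^i_-}\centerdot\cro{M,p^i}^{\ff^i},\qquad p^i_t=\P(B_i\mid\F^i_t).
\end{equation}
Their partition is fixed in time, which excludes even the progressive enlargement with one random time. They mention partitions in both space and time as a possible extension and leave it aside.

Formulas are known for several particular time-dependent partitions. The two sides of an honest time are treated by Barlow \cite{B} and Jeulin and Yor \cite{JY}. The intervals between finitely many random times are treated by Kchia, Larsson and Protter \cite{KLP}. A countable partition disclosed at time zero is treated by Meyer \cite{M} and Yor \cite{Y}, and one disclosed at a thin time by Aksamit \cite{A}. In all these cases the pieces are $\gg$-predictable and each path meets finitely many of them.

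The closest result with infinitely many pieces is Song's local solution method \cite{S}. We take from it the idea of assembling local drifts into a $\sigma$-finite measure and asking whether that measure is locally finite. Song's theorem applies to more general processes than ours. However, it uses intervals bounded by $\gg$-stopping times, restricts the accumulation of their endpoints, and requires an auxiliary $\gg$-semimartingale equal to $M$ outside the intervals.

Our main result, Theorem \ref{main}, has none of these three requirements. It gives a necessary and sufficient condition for $M$ to be a $\gg$-semimartingale, and a formula that contains \eqref{jls}. The set left uncovered by the intervals can be arbitrary, provided that $\gg$ coincides there with a subfiltration in which $M$ is a semimartingale. This set may carry a singular drift, but it adds nothing to the criterion.

It is natural to hope for the same criterion for every measurable partition of $\Omega\times(0,\infty)$. We prove it when the partition is finite and all the $\ff^i$ equal $\ff$ (Theorem \ref{finite}). We disprove it when either of these two restrictions is dropped (Theorem \ref{false}).

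The paper has two parts. Section \ref{setup} states the results and proves the main theorem. Section \ref{appl} contains the applications and the counterexamples.

\section{The setup and the main results}\label{setup}

We fix $\ff\subset\gg$ and an $\ff$-local martingale $M$ with $M_0=0$.

A \emph{random interval} is a set $I=\oc{\sigma,\tau}$, where $\sigma\le\tau$ are any random variables with values in $[0,\infty]$. It is an \emph{$\hh$-interval} if $\sigma$ and $\tau$ are stopping times of $\hh$. The restriction of a random interval to an event is again a random interval. We put $\I_I\centerdot X=X^\tau-X^\sigma$ and write $\int_IH\,dX$ for the increment of $H\centerdot X$ over $I$.

\begin{defi}
A \emph{cell} is a set $C\cap I$, where $C\in\cP(\ff)$ and $I$ is a random interval. Two filtrations \emph{coincide on} a set $D\subset\Omega\times(0,\infty)$ if their predictable $\sigma$-algebras have the same trace on $D$.
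\end{defi}

\begin{hyp}\label{hyp}
We are given countably many cells $D_i=C_i\cap I_i$, $i\ge1$, not necessarily disjoint, and filtrations $\ff^i\supset\ff$, $i\ge0$. With $D_*=\bigcup_{i\ge1}D_i$ and $D_0=D_*^c$,

(i) $\gg$ and $\ff^i$ coincide on $D_i$ for every $i\ge0$;

(ii) $\ff^0\subset\gg$.
\end{hyp}

If $D_0$ is empty we take $\ff^0=\ff$. The setting of \cite{JLS} is that of finitely many cells $B_i\times(0,\infty)$, with $D_0$ empty.

For a filtration $\hh=(\mathcal H_t)$ and a random time $\tau$, let $Z(\tau)_t=\P(\tau>t\mid\mathcal H_t)$. Let $m(\tau)$ be the sum of $Z(\tau)$ and the dual optional projection of $\I_{\{\tau\le\cdot\}}$. To an interval $I=\oc{\sigma,\tau}$ we attach the pair
\begin{equation}\label{pair}
N=Z(\tau)_--Z(\sigma)_-,\qquad m=m(\tau)-m(\sigma).
\end{equation}
Then $N$ is the predictable projection of $\I_I$ and $m$ is a $BMO$ martingale \cite[Chap.~IV]{J}. The process $N$ is left-continuous, and it is positive on $I$ (Lemma \ref{dual}). For an $\hh$-interval, $N=\I_I$ and $m=0$.

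By a \emph{measure on} a random set we mean a consistent family of finite signed random measures on countably many sets covering it. Its total variation may be infinite on bounded intervals.

\begin{defi}
Let $\hh\supset\ff$, let $C\cap I$ be a cell and let $X=\I_C\centerdot M$. We say that $X$ is an \emph{$\hh$-semimartingale along $I$} if $I$ is covered by countably many $\hh$-intervals $J$ for which $\I_J\centerdot X$ is an $\hh$-semimartingale.
\end{defi}

These semimartingales are special. Their drifts agree on overlaps, and so do the compensators of $[\I_J\centerdot X,m]$. They define two measures on $I$, both carried by $C\cap I$: the $\hh$-drift of $X$ along $I$, and $d\cro{X,m}^\hh$.

Put $X^i=\I_{C_i}\centerdot M$. Denote by $(N^i,m^i)$ and $(\widetilde N^i,\widetilde m^i)$ the pairs \eqref{pair} of $I_i$ in $\ff^i$ and in $\gg$. Consider the condition
\begin{enumerate}
\item[(a)] $M$ is an $\ff^0$-semimartingale, with drift $K^0$, and for each $i\ge1$ the process $X^i$ is an $\ff^i$-semimartingale along $I_i$, with drift $dK^i$.
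\end{enumerate}
It holds in particular if $M$ is a semimartingale in every $\ff^i$.

\begin{theorem}\label{main}
Suppose that Assumption \ref{hyp} holds.

{\rm(i)} Under {\rm(a)}, each $X^i$ is a $\gg$-semimartingale along $I_i$, and there is a single measure $\alpha$ on $D_*$ such that, for every $i\ge1$,
\begin{equation}\label{alpha}
\alpha=dK^i+\frac{d\cro{X^i,m^i}^{\ff^i}}{N^i}-\frac{d\cro{X^i,\widetilde m^i}^{\gg}}{\widetilde N^i}\qquad\text{on }D_i .
\end{equation}

{\rm(ii)} $M$ is a $\gg$-semimartingale if and only if {\rm(a)} holds and
\begin{enumerate}
\item[\rm(b)] $|\alpha|((0,t])<\infty$ almost surely, for every $t$.
\end{enumerate}

{\rm(iii)} In that case the $\gg$-drift $A$ of $M$ satisfies $\I_{D_*}dA=\alpha$ and
\begin{equation}\label{bound}
\E\int_0^t|dA|\le\E\int_0^t|dK^0|+2\,\E|\alpha|((0,t]).
\end{equation}
On $D_0$ it is determined as follows. Let $T$ be a $\gg$-stopping time such that $A^T$ has integrable variation, and let $(N,m)$ be the pair of $\oc{0,T}$ in $\ff^0$. Then $A^T$ is the only $\gg$-predictable process $V$ of integrable variation, null at zero, such that
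\begin{equation}\label{rest}
\I_{D_*}dV=\I_{\oc{0,T}}\,\alpha,\qquad V^{p,\ff^0}=N\centerdot K^0+\cro{M,m}^{\ff^0}.
\end{equation}
\end{theorem}

The last bracket in \eqref{alpha} is the compensator of a quadratic covariation, so it can be computed without knowing $A$. It vanishes when $I_i$ is a $\gg$-interval. The constant $2$ in \eqref{bound} is optimal (Section \ref{inf}).

\begin{cor}\label{locfin}
Under Assumption \ref{hyp}, suppose that almost surely each set $D_*(\omega)\cap(0,t]$ is covered by finitely many of the $D_i(\omega)$. If $M$ is a semimartingale in every $\ff^i$, then it is a $\gg$-semimartingale. Hence $(H')$ passes from the $\ff^i$ to $\gg$.
\end{cor}

\begin{rem}
The corollary applies to a countable partition $(B_i)$ of $\Omega$. Formula \eqref{alpha} then reads
\[
A=\widehat V^i-\frac1{\widetilde N^i}\centerdot\cro{M,\widetilde m^i}^\gg\quad\text{on }B_i,
\]
so the drift on $B_i$ does not involve the other filtrations $\ff^j$. Projection gives $(\I_{B_i}\widehat V^i)^{p,\gg}=\widetilde N^i\centerdot A+\cro{M,\widetilde m^i}^\gg$. For a finite partition, $\sum\widetilde N^i=1$ and $\sum\widetilde m^i=0$, and summing recovers \eqref{jls}. The two cells $\oc{0,\tau}$ and $\oc{\tau,\infty}$, with $\ff^1=\ff^2=\ff$, give the formula for an honest time.
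\end{rem}

The next theorem assumes nothing about the way in which the partition varies with time.

\begin{theorem}\label{finite}
Fix $k\ge1$. Suppose that for every $s\in\Q_+$ there is a partition of $\Omega$ into at most $k$ events, on each of which $\G_s$ and $\F_s$ have the same trace. Then $\G_s=\F_s\vee\sigma(\ell_s)$ for a random variable $\ell_s\in\{1,\dots,k\}$. Put
\begin{gather*}
p^{s,j}_t=\P(\ell_s=j\mid\F_t),\qquad n(s,t)=\#\{j:p^{s,j}_{t-}>0\},\\
D_{s,j}=\{(\omega,t):\ t>s,\ \ell_s=j,\ n(r,t)=n(s,t)\text{ for all }r\in\Q\cap(s,t)\}.
\end{gather*}
These sets cover $\Omega\times(0,\infty)$, and there is a single measure $\alpha$ such that
\[
\alpha=\frac{d\cro{M,p^{s,j}}^\ff}{p^{s,j}_-}\quad\text{on }D_{s,j}.
\]
The process $M$ is a $\gg$-semimartingale if and only if {\rm(b)} holds, and its drift is then $A_t=\alpha((0,t])$.
\end{theorem}

\begin{theorem}\label{false}
There exist $\ff\subset\gg$, a square integrable $\ff$-martingale $M$, a partition of $\Omega\times(0,\infty)$ into four $\gg$-predictable sets $D_i$, and filtrations $\ff^i\supset\ff$ coinciding with $\gg$ on $D_i$, such that

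{\rm(i)} $M$ is a quasi-left-continuous martingale in every $\ff^i$;

{\rm(ii)} once the jump times of $M$ are removed, each $D_i$ is a countable union of cells, on which $\alpha=0$;

{\rm(iii)} $M$ is not a $\gg$-semimartingale.

\noindent The same can happen with a countable partition and $\ff^i=\ff$ for all $i$.
\end{theorem}

By (i), the drifts $K^i$ vanish and all the brackets $\cro{M,\cdot}^{\ff^i}$ are continuous, so none of them charges the jump times. By (ii), the only drift that can be built from these data is therefore zero. Thus finiteness of such a drift is not sufficient for general measurable partitions.

\subsection{Integrals over random sets: general results}

Let $\Ho(\hh)$ be the space of special semimartingales $Y=L+K$, null at zero, with $\E([L]_\infty^{1/2}+\int|dK|)<\infty$, where $K$ is the drift. Every special semimartingale null at zero is locally in $\Ho$. We shall use the inequality
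\begin{equation}\label{lep}
\E[L]_\infty^{1/2}\le c\,\E[Y]_\infty^{1/2},
\end{equation}
valid for all special semimartingales with a universal constant \cite[Corollaire (1.8)]{J}.

Suppose that $\hh\subset\kk$, that $X$ is an $\hh$-semimartingale, and that $J$ is a $\kk$-interval for which $\I_J\centerdot X$ is a $\kk$-semimartingale. Then, for bounded $\hh$-predictable $H$,
\begin{equation}\label{comm}
H\centerdot(\I_J\centerdot X)=\I_J\centerdot(H\centerdot X),\qquad[\I_J\centerdot X]=\I_J\centerdot[X].
\end{equation}
The first identity follows from the monotone class theorem and the second from approximation by sums of squares. Since $[M]^{1/2}$ is $\ff$-locally integrable, the second shows that the pieces of $M$ considered here are special whenever they are semimartingales.

An \emph{$\hh$-elementary} process is a finite sum $\sum h_j\I_{(t_j,t_{j+1}]}$ over a deterministic partition of $(0,\infty)$, where $h_j$ is $\mathcal H_{t_j}$-measurable and takes finitely many values in $[-1,1]$.

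\begin{lem}\label{local}
Let $Y$ be a semimartingale and $H$ a bounded predictable process. Almost surely, $H\centerdot Y$ is constant on every interval $[a,b]$ such that $H=0$ on $(a,b]$.
\end{lem}

\begin{proof}
For rational $q$ let $T=\inf\{t>q:H_t\ne0\}$. The predictable set $\{H\neq0\}\cap\oc{q,T}$ lies in the graph of $T$, so it is the graph of a predictable time. Hence $H\centerdot Y$ is constant on $[q,T)$. If $H=0$ on $(a,b]$, this gives constancy on $(a,b)$. The endpoints follow from right-continuity and $\Delta(H\centerdot Y)=H\Delta Y$.
\end{proof}

\begin{lem}\label{dual}
Let $(N,m)$ be the pair of $I=\oc{\sigma,\tau}$ in $\hh\supset\ff$.

{\rm(i)} $N>0$ on $I$.

{\rm(ii)} If $Y\in\Ho(\hh)$ has drift $K$ and $F\in\cP(\hh)$, then
\[
\E\int_I\I_F\,dY=\E\int\I_F\,(N\,dK+d\cro{Y,m})=\E\int_I\I_F\Big(dK+\frac{d\cro{Y,m}}N\Big),
\]
and the measures on the right have integrable total variation.

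{\rm(iii)} If $X=\I_C\centerdot M$ is an $\hh$-semimartingale along $I$, then $\int_{I\cap(0,t]}N^{-1}|d\cro{X,m}|<\infty$ almost surely, for every $t$.
\end{lem}

\begin{proof}
(i) For $q\in\Q_+$, let $\theta_q=\tau$ on $\{\sigma\le q<\tau\}$ and $\theta_q=q$ elsewhere. Then
\begin{equation}\label{split}
I=\bigcup_q\oc{q,\theta_q}.
\end{equation}
We have $N\ge Z(\theta_q)_-$ after $q$. For any random time $\theta$, $Z(\theta)_->0$ on $\oc{0,\theta}$ \cite[Lemme (4.3)]{J}.

(ii) Every martingale $L\in\Ho$ satisfies $\E(L_\tau-L_\sigma)=\E[L,m]_\infty$ \cite[Chap.~IV]{J}. Also $\cro{K,m}=0$ by Yoeurp's lemma. This gives the first equality. By (i) and Lemma \ref{local}, we may replace $F$ by $F\cap\{N>0\}$ in the first and last expressions. The second equality then holds because $N$ is the predictable projection of $\I_I$. By Fefferman's inequality and \eqref{lep},
\begin{equation}\label{feff}
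\E\int_IN^{-1}|d\cro{Y,m}|\le\E\int|d\cro{Y,m}|\le c\,\|m\|_{BMO}\,\E[Y]_\infty^{1/2}.
\end{equation}

(iii) Let $U$ be an $\ff$-stopping time with $\E[M]_U^{1/2}<\infty$. Apply \eqref{feff} to $Y=\I_J\centerdot X^U$, where $J$ is a finite union of covering intervals, shortened so that $Y\in\Ho$. Since $[Y]_\infty\le[M]_U$, the bound is uniform in $J$. Let $J$ increase to cover $I$, and then let $U\uparrow\infty$.
\end{proof}

We also need a predictable form of Lusin's theorem. By a \emph{submeasure} we mean a finite, nonnegative, increasing and subadditive set function $\mu$ such that $\mu(F_n)\to0$ whenever $F_n\downarrow\emptyset$. It is then countably subadditive. For a semimartingale $Y$, the dominated convergence theorem shows that
\[
\mu_Y(F)=\sup_{H\text{ predictable},\ |H|\le1}\ \sum_{r\ge1}2^{-r}\,\E\Big(1\wedge\sup_{t\le r}|(H\I_F\centerdot Y)_t|\Big)
\]
is a submeasure on the predictable sets.

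\begin{lem}\label{lusin}
Let $\mu$ be a submeasure on $\cP(\hh)$, let $C_1,C_2,\ldots\in\cP(\hh)$ and let $\varepsilon>0$. There is $\Gamma\in\cP(\hh)$ with $\mu(\Gamma^c)\le\varepsilon$ such that all the sets $\Gamma\cap C_n$ and $\Gamma\setminus C_n$ have closed sections in $(0,\infty)$.
\end{lem}

\begin{proof}
Call a predictable set $F$ approximable if it contains predictable sets $F'$ with closed sections for which $\mu(F\setminus F')$ is arbitrarily small. Countable unions and countable intersections of approximable sets are approximable. So the sets which are approximable together with their complements form a $\sigma$-algebra.

This $\sigma$-algebra contains the generators $B\times(s,\infty)$, $B\in\mathcal H_s$. Indeed, such a set is the union of the sets $B\times[s+1/r,\infty)$, and its complement has closed sections. Now approximate $C_n$ by $F_n$ and $C_n^c$ by $F_n'$, with total error at most $\varepsilon2^{-n}$, and take $\Gamma=\bigcap_n(F_n\cup F'_n)$.
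\end{proof}

\subsection{Computation of the drift on one cell}

The following proposition is symmetric in the two filtrations, and neither has to contain the other. Its first step adapts the quasimartingale argument of Dellacherie and Meyer \cite{DM1}.

\begin{pro}\label{cell}
Let $\hh,\kk\supset\ff$ coincide on the cell $D=C\cap I$. Let $(N,m)$ and $(N',m')$ be the pairs of $I$ in $\hh$ and $\kk$. If $X=\I_C\centerdot M$ is an $\hh$-semimartingale along $I$, then it is a $\kk$-semimartingale along $I$. Its two drifts $dK$ and $dK'$ satisfy
\begin{equation}\label{inv}
dK+\frac{d\cro{X,m}^\hh}{N}=dK'+\frac{d\cro{X,m'}^\kk}{N'}\qquad\text{on }I.
\end{equation}
\end{pro}

\begin{proof}
Fix an $\hh$-interval $J$ with $Y=\I_J\centerdot X\in\Ho(\hh)$. Countably many such intervals cover $I$. By \eqref{comm}, $Y=\I_C\centerdot Y$.

Let $H'$ be $\kk$-elementary, and choose an $\hh$-predictable $H$ with $|H|\le1$ and $H=H'$ on $D$. Lemma \ref{local}, applied to $(H-c)\I_C$ for each value $c$ of $H'$, gives
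\begin{equation}\label{same}
\int_{I'}H\,dY=\int_{I'}H'\,dX\qquad\text{for every random interval }I'\subset I\cap J.
\end{equation}

\emph{Step 1: the semimartingale property.} By \eqref{split}, it suffices to cover an interval $\oc{q,\theta}\subset I\cap J$, with $q$ deterministic and $\theta\ge q$. Put $U_t=(X_t-X_q)\I_{\{q\le t<\theta\}}$, so that $|U|\le2\sup|Y|$. By \eqref{same},
\[
\Big|\E\int H'\,dU\Big|\le2\,\E\sup|H\centerdot Y|+2\,\E\sup|Y|,
\]
and Davis' inequality bounds the right side independently of $H'$. With $Z_t=\P(\theta>t\mid\mathcal K_t)$, we have $\E(U_t\mid\mathcal K_t)=(X_t-X_{t\wedge q})Z_t$. Hence $(X-X^q)Z$ is a c\`adl\`ag $\kk$-quasimartingale, and so a $\kk$-semimartingale.

Let $T_n=\inf\{t\ge q:Z_t\le1/n\}$, and let $f_n$ be a $C^2$ function with $f_n(z)=1/z$ for $z\ge1/n$. Strictly before $T_n$, the adapted process $X-X^q$ equals the semimartingale $(X-X^q)Zf_n(Z)$. Therefore $\I_{\oc{q,T_n}}\centerdot X$ is a $\kk$-semimartingale. Since $Z$ is a nonnegative supermartingale and $Z_->0$ on $\oc{0,\theta}$, the intervals $\oc{q,T_n}$ cover $\oc{q,\theta}$.

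\emph{Step 2: equality in mean.} Fix also a $\kk$-interval $J'$ with $Y'=\I_{J'}\centerdot X\in\Ho(\kk)$, and put $I'=I\cap J\cap J'$. Let $\lambda$ be the difference of the two sides of \eqref{inv}, restricted to $I'$. It is carried by $D\cap I'$ and has integrable total variation. We must show that $\lambda=0$.

Let $\mathcal T$ be the common trace of $\cP(\hh)$ and $\cP(\kk)$ on $D$. It contains $D\cap I'$. If $F\in\cP(\hh)$ and $F'\in\cP(\kk)$ have the same trace $G$, then
\[
\int_{I'}\I_F\,dY=\int_{I'}\I_{F'}\,dY'.
\]
Indeed, by Lemma \ref{local} each side depends only on $G$. The identity is \eqref{same} when $\I_{F'}$ is elementary, and it extends by the monotone class theorem.

If $G\subset I'$, Lemma \ref{local} lets us replace $I'$ by $I$ in both integrals. Taking expectations with Lemma \ref{dual}(ii), we obtain
\begin{equation}\label{mean}
\E\lambda(G)=0\qquad\text{for all }G\in\mathcal T\text{ with }G\subset I'.
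\end{equation}

\emph{Step 3: pathwise equality.} We show that $\lambda$ has a Hahn decomposition in $\mathcal T$. Write $K$ and $K'$ for the drifts of $Y$ and $Y'$, and for rational $\varepsilon>0$ put
\[
V^\varepsilon=K+\frac1{N\vee\varepsilon}\centerdot\cro{Y,m}^\hh-K'-\frac1{N'\vee\varepsilon}\centerdot\cro{Y',m'}^\kk .
\]
For rational $q$, the process $(V^\varepsilon_t-V^\varepsilon_q)\I_{\{t>q\}}$ is the difference of an $\hh$-predictable and a $\kk$-predictable process. Its restriction to $D$ is thus $\mathcal T$-measurable.

If $t\in I'$ and $\varepsilon<N_t\wedge N'_t$, the left-continuity of $N$ and $N'$ gives $\lambda((q,t])=V^\varepsilon_t-V^\varepsilon_q$ for all $q<t$ close to $t$. Consequently the set
\[
G=\{(\omega,t)\in D\cap I':\ \lambda((q,t])>0\text{ for all rational }q<t\text{ close enough to }t\}
\]
belongs to $\mathcal T$. By the one-sided differentiation theorem for measures on the line, $\lambda((q,t])/|\lambda|((q,t])$ tends to $d\lambda/d|\lambda|(t)$ as $q\uparrow t$, for $|\lambda|$-almost every $t$. So $\lambda(G)$ is the total mass of $\lambda^+$, and \eqref{mean} gives $\lambda^+=0$. In the same way $\lambda^-=0$.
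\end{proof}

\subsection{The $\gg$-semimartingale decomposition}

Until the end of Proposition \ref{glue}, assume that $\ff\subset\ff^0\subset\gg$ and that $M$ is an $\ff^0$-semimartingale. An \emph{adapted cell} is a set $E=C\cap J$, given with $C\in\cP(\ff^0)$ and a $\gg$-interval $J$. We put
\[
M^E=\I_J\centerdot(\I_C\centerdot M),
\]
where the inner integral is taken in $\ff^0$. We call $E$ \emph{regular} if $M^E$ is a $\gg$-semimartingale. In that case \eqref{comm} gives, for every adapted cell $E'$,
\begin{equation}\label{cons}
\I_{E'}\centerdot M^E=M^{E\cap E'},\qquad[M^E]=\I_E\centerdot[M].
\end{equation}
So for regular cells $E_1,E_2,\dots$, the drifts of the $M^{E_n}$ define a single measure $\gamma$ on $\bigcup_nE_n$.

The next proposition shows that nothing is lost when infinitely many pieces are added up. Compactness is used to glue semimartingales on open sets in the work of Schwartz and of Meyer and Stricker \cite{MS}. Our cells are not open, and Lemma \ref{lusin} makes up for this. A similar device is used for unions of measurable rectangles in \cite{EKS}.

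\begin{pro}\label{glue}
Let $E_n=C_n\cap J_n$ be regular and let $E=C\cap J$ be an adapted cell contained in $\bigcup_nE_n$. If $|\gamma|(E\cap(0,t])<\infty$ almost surely for every $t$, then $E$ is regular and the drift of $M^E$ is $\I_E\gamma$.
\end{pro}

\begin{proof}
Put $F_n=(E\cap E_n)\setminus\bigcup_{l<n}E_l$ and consider
\[
Z=\sum_n\I_{F_n}\centerdot M^{E_n}.
\]
The variations of the drifts of the terms add up to $|\gamma|(E\cap(0,\cdot\,])$. This process is finite, c\`adl\`ag and predictable, hence locally bounded. The terms have mutual covariation zero, and their quadratic variations add up to $\I_E\centerdot[M]$. By \eqref{lep} and dominated convergence, the series converges locally in $\Ho(\gg)$. Its sum has drift $\I_E\gamma$, and \eqref{cons} gives
\begin{equation}\label{Z}
Z=\I_E\centerdot Z,\qquad\Delta Z=\I_E\Delta M,\qquad\I_{E_n}\centerdot Z=M^{E\cap E_n}.
\end{equation}

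It remains to prove that $Z=M^E$. Apply Lemma \ref{lusin} in $\ff^0$ to the sets $C,C_1,C_2,\dots$ and the submeasure $\mu_M+\mu_Z$. Here $\mu_M$ is computed in $\ff^0$ and $\mu_Z$ in $\gg$. With $\Gamma$ the resulting set, put
\[
Y=M^{E\cap\Gamma}-\I_\Gamma\centerdot Z .
\]
By \eqref{Z}, $Y$ is continuous. Fix $\omega$ outside a null set, and let $t>0$ be different from the endpoints of $J$ and of all the $J_n$. We claim that $Y$ is constant near $t$.

Suppose first that $t\notin E\cap\Gamma$. Since $C\cap\Gamma$ is closed, some neighbourhood of $t$ misses $J$ or misses $C\cap\Gamma$. By Lemma \ref{local}, both $M^{E\cap\Gamma}$ and $\I_\Gamma\centerdot Z=\I_{E\cap\Gamma}\centerdot Z$ are constant there.

Suppose next that $t\in E\cap\Gamma$, and choose $n$ with $t\in E_n$. By \eqref{cons} and \eqref{Z}, the contributions of $\Gamma\cap C_n$ to the two terms of $Y$ cancel on $J_n$. Thus
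\[
\I_{J_n}\centerdot Y=\I_{J_n}\centerdot\big(M^{E\cap(\Gamma\setminus C_n)}-\I_{\Gamma\setminus C_n}\centerdot Z\big).
\]
Some neighbourhood of $t$ lies in $J_n$ and misses the closed set $\Gamma\setminus C_n$. Lemma \ref{local} again shows that $Y$ is constant there.

A function that is locally constant outside a countable set has countable range. As $Y$ is continuous and $Y_0=0$, we conclude that $Y=0$. Now let $\varepsilon\to0$ in Lemma \ref{lusin}. Then $M^{E\cap\Gamma}\to M^E$ and $\I_\Gamma\centerdot Z\to Z$, locally uniformly in probability. Hence $M^E=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Proposition \ref{cell}, $X^i$ is a $\gg$-semimartingale along $I_i$, and its drift there is the right side of \eqref{alpha}. So $D_*$ is covered by countably many regular cells of the form $C_i\cap J$. Their measure $\gamma$, restricted to $D_*$, is the required $\alpha$.

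(ii) Suppose that $M$ is a $\gg$-semimartingale with drift $A$. A semimartingale remains one in any subfiltration to which it is adapted \cite{St}, so $M$ is an $\ff^0$-semimartingale. Proposition \ref{cell}, applied from $\gg$ to $\ff^i$, gives the rest of (a). The proof of (i) shows that $\alpha=\I_{D_*}dA$, and (b) follows.

Conversely, assume (a) and (b). Let $H$ be $\gg$-elementary. Choose an $\ff^0$-predictable $H'$, with finitely many values in $[-1,1]$, such that $H'=H$ on $D_0$. Partition $\Omega\times(0,\infty)$ into finitely many adapted cells $E$ on which $H$ and $H'$ take constant values $c_E$ and $c'_E$. Then
\begin{equation}\label{key}
H\centerdot M=H'\centerdot M+Y,\qquad Y=\sum_E(c_E-c'_E)M^E .
\end{equation}
A cell with $c_E\ne c'_E$ does not meet $D_0$. It therefore lies in $D_*$, and it is regular by (b) and Proposition \ref{glue}. Hence $Y$ is a $\gg$-semimartingale with drift $(H-H')\alpha$, and $[Y]\le4[M]$.

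Fix $t$ and $\varepsilon>0$. Choose an $\ff$-stopping time $U$ and a constant $r$ such that
\[
\E[M]^{1/2}_U<\infty,\qquad\P(U<t)\le\varepsilon,\qquad\P\big(2|\alpha|((0,t])>r\big)\le\varepsilon .
\]
Let $R$ be the variation process of the drift of $Y$, and let $F=\oc{0,U}\cap\{R\le r\}$. This set is $\gg$-predictable, and the drift of $\I_F\centerdot Y$ has variation at most $r$. By \eqref{lep} and Davis' inequality,
\[
\E\sup|\I_F\centerdot Y|\le r+c\,\E[M]_U^{1/2}.
\]
Outside an event of probability at most $2\varepsilon$, we have $Y_t=(\I_F\centerdot Y)_t$. So the variables $Y_t$ are bounded in probability, uniformly in $H$. The same is true of $(H'\centerdot M)_t$, because $M$ is an $\ff^0$-semimartingale. By \eqref{key} and the Bichteler--Dellacherie theorem \cite[Chap.~VIII]{DM2}, $M$ is a $\gg$-semimartingale.

(iii) We have already seen that $\I_{D_*}dA=\alpha$. To prove \eqref{bound}, assume that its right side is finite. Let $U\le t$ be an $\ff^0$-stopping time with $M^U\in\Ho(\ff^0)$. By \eqref{key} and \eqref{lep},
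\[
\E(H\centerdot M)_U=\E(H'\centerdot K^0)_U+\E\int_{(0,U]}(H-H')\,d\alpha .
\]
So $M^U$ is a $\gg$-quasimartingale of class (D), with mean variation at most the right side of \eqref{bound}. This mean variation equals $\E\int_0^U|dA|$. Localization gives \eqref{bound}.

Now let $T$ be as in the statement. Take any $\ff^0$-stopping time $U$ with $M^U\in\Ho(\ff^0)$, and any $F\in\cP(\ff^0)$ contained in $\oc{0,U}$. By \eqref{lep}, $\E(\I_F\centerdot A)_T=\E(\I_F\centerdot M)_T$. Lemma \ref{dual}(ii) then shows that $A^T$ satisfies \eqref{rest}.

If $V$ also satisfies \eqref{rest}, then $d(A^T-V)$ is carried by $D_0$. Given $F\in\cP(\gg)$, choose $F'\in\cP(\ff^0)$ with the same trace on $D_0$. Then
\[
\E\int\I_F\,d(A^T-V)=\E\int\I_{F'}\,d(A^T-V)=0 .
\]
Thus $A^T-V$ is a predictable martingale of finite variation, and it vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{locfin}]
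Each $dK^i$ has finite variation on bounded intervals. By Lemma \ref{dual}(iii), so do the two other terms of \eqref{alpha}. Hence $|\alpha|(D_i\cap(0,t])<\infty$ for every $i$, and the covering hypothesis gives (b).
\end{proof}

\section{Applications and counterexamples}\label{appl}

\subsection{Infinitely many random times and their re-ordering}

Let $(\tau_n)_{n\ge1}$ be random times, of which only finitely many lie in each bounded interval. Rank them as $0=\tau_{(0)}\le\tau_{(1)}\le\cdots$, breaking ties by the index. Let $\gg$ be the progressive enlargement of $\ff$ with all the $\tau_{(j)}$. The possible rankings form an uncountable set, so they do not provide a partition of $\Omega$ to which \eqref{jls} applies.

For $j\ge0$ and an injection $\varrho$ of $\{1,\dots,j\}$ into the positive integers, let $\ff^\varrho$ be the progressive enlargement with $\tau_{\varrho(1)},\dots,\tau_{\varrho(j)}$. Let $D_\varrho$ be the interval $\oc{\tau_{(j)},\tau_{(j+1)}}$, restricted to the event that the first $j$ times have indices $\varrho(1),\dots,\varrho(j)$.

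\begin{cor}
If $M$ is a semimartingale in every $\ff^\varrho$, then it is a $\gg$-semimartingale, with drift given by \eqref{alpha} on each $D_\varrho$.
\end{cor}

\begin{proof}
The $\sigma$-algebra $\cP(\gg)$ is generated by $\cP(\ff)$ and the processes $t\wedge\tau_{(l)}$. So its trace on $D_\varrho$ is generated by $\cP(\ff)$ and $\tau_{\varrho(1)},\dots,\tau_{\varrho(j)}$. The same holds for $\cP(\ff^\varrho)$. The $D_\varrho$ form a locally finite partition, and Corollary \ref{locfin} applies.
\end{proof}

\subsection{Finite partitions with arbitrary time dependence}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $B_1,\dots,B_k$ be the given partition at time $s$, and let $\ell_s$ be the least $j$ with $\P(B_j\mid\G_s)>0$. For $G\in\G_s$ choose $F_j\in\F_s$ with $\I_G\I_{B_j}=\I_{F_j}\I_{B_j}$. Conditioning on $\G_s$ shows that $\I_G=\I_{F_j}$ on $\{\ell_s=j\}$. Hence $\G_s=\F_s\vee\sigma(\ell_s)$.

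Put $S(s,t)=\{j:p^{s,j}_{t-}>0\}$. Almost surely, $\ell_s\in S(s,t)$ for all $t$. For rationals $s<r$ we can write $\ell_s=\phi_{s,r}(\ell_r)$, where $\phi_{s,r}$ is an $\F_r$-measurable random map of $\{1,\dots,k\}$ into itself. Then
\[
p^{s,j}_t=\sum_{l:\,\phi_{s,r}(l)=j}p^{r,l}_t,\qquad t\ge r.
\]
So $\phi_{s,r}$ maps $S(r,t)$ onto $S(s,t)$ when $t>r$. It follows that $n(s,t)$ is nondecreasing in $s<t$. Being at most $k$, it is constant for $s$ close to $t$. Therefore the $\ff$-predictable sets
\[
C_s=\{(\omega,t):t>s,\ n(r,t)=n(s,t)\text{ for all }r\in\Q\cap(s,t)\}
\]
cover $\Omega\times(0,\infty)$. So do the cells $D_{s,j}=C_s\cap I_{s,j}$, where $I_{s,j}=\{\ell_s=j\}\times(s,\infty)$.

We check that $\gg$ and $\ff$ coincide on $D_{s,j}$. The $\sigma$-algebra $\cP(\gg)$ is generated by $\cP(\ff)$ and the processes $\ell_r\I_{\{t>r\}}$, $r\in\Q_+$. On $D_{s,j}$ we have $\ell_s=j$, and $\ell_r=\phi_{r,s}(j)$ for $r<s$. For $s<r<t$, the map $\phi_{s,r}$ is a bijection from $S(r,t)$ to $S(s,t)$. So $\ell_r$ is the unique element of $S(r,t)$ with image $j$, and this element is an $\ff$-predictable function of $(\omega,t)$.

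The interval $I_{s,j}$ is a $\gg$-interval. Its pair in $\ff$ is $N=p^{s,j}_-\I_{(s,\infty)}$ and $m=\I_{(s,\infty)}\centerdot p^{s,j}$. Apply Theorem \ref{main} with $D_0$ empty and all the $\ff^i$ equal to $\ff$.
\end{proof}

\begin{ex}
Condition (b) can fail already for $k=2$. Let $\ff$ be the filtration of a Brownian motion $W$, and let $0=t_0<t_1<\cdots$ increase to $1$. Let $\gg$ disclose the sign of $W_{t_{n+1}}-W_{t_n}$ at time $t_n$. By scaling, $|\alpha|((t_n,t_{n+1}])=\sqrt{t_{n+1}-t_n}\,\zeta_n$, where the $\zeta_n$ are independent, identically distributed, positive and integrable. Thus $W$ is a $\gg$-semimartingale if and only if $\sum_n\sqrt{t_{n+1}-t_n}<\infty$.
\end{ex}

\subsection{A singular drift on the remainder}\label{inf}

We illustrate the role of $D_0$ with a classical formula, a form of Pitman's theorem (see \cite{J,RP,S}). Let $\ff$ be the filtration of a Brownian motion $B$. Let $\delta>0$, $X_t=B_t+\delta t$ and $\uX_t=\inf_{s\ge t}X_s$. The variable $X_t-\uX_t$ is exponential with parameter $2\delta$ and independent of $\F_t$. Let $\gg$ be generated by $(B,\uX)$.

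For $q\in\Q_+$ let $T_q=\inf\{t\ge q:X_t=\uX_q\}$. On the cell $\oc{q,T_q}$, the filtration $\gg$ coincides with the one generated by $B$ and $\uX_{\cdot\wedge q}$. The cell is a stochastic interval for both. By Williams' theorem \cite{W}, given $\F_q$ and $\uX_q$, the process $X$ runs on $[q,T_q]$ as a Brownian motion with drift $-\delta$. Hence $\alpha=-2\delta\,dt$ for $M=B$.

The remainder $D_0$ lies in the Lebesgue-null set $\{X=\uX\}$. At a time $t$ of this set, $\uX_s=\min_{[s,t]}X$ for all $s\le t$. So $\gg$ and $\ff$ coincide on $D_0$, and Theorem \ref{main} shows that $B$ is a $\gg$-semimartingale. By \eqref{bound}, its drift has integrable variation on bounded intervals.

The measure $d\uX$ does not charge the cells, and $\E(\uX_t-\uX_s\mid\F_s)=\delta(t-s)$. So \eqref{rest}, with $T$ constant, identifies the drift as
\begin{equation}\label{pitman}
A_t=2(\uX_t-\uX_0)-2\delta t .
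\end{equation}
Both sides of \eqref{bound} equal $4\delta t$, so its constant cannot be lowered.

\subsection{The limits of the criterion}

\begin{proof}[Proof of Theorem \ref{false}]
We first build one block on the time interval $(0,1]$. It contains a jump whose time and sign $\gg$ foresees, although the $\ff^i$ foresee neither.

\emph{The random variables.} Give each dyadic interval $Q=(a(Q),b(Q)]\subset(0,1]$ an independent fair coin, which selects one of its two halves. Let $Q_0=(0,1]$ and let $Q_{n+1}$ be the half selected by $Q_n$. These intervals shrink to a uniformly distributed point $\tau$. The interval $(0,\tau)$ is the disjoint union of the sets
\[
\Lambda_n=(a(Q_n),a(Q_{n+1})],\qquad n\ge0,
\]
each of which is empty or the left half of $Q_n$. Let $\xi$ be an independent symmetric sign, and put $M_t=\xi\I_{\{\tau\le t\}}$.

\emph{The filtrations.} In every filtration below, $\xi$ and all the coins are disclosed at time $\tau$ at the latest. Earlier disclosures are as follows.
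\begin{itemize}
\item $\ff$ discloses nothing before $\tau$.
\item $\kk^i$, for $i=1,2$, discloses the coin of $Q$ at $a(Q)$ if the generation of $Q$ has the parity of $i$, and at $b(Q)$ otherwise.
\item $\gg'$ discloses $\xi$ at time $0$ and the coin of each $Q_n$ at $a(Q_n)$.
\item $\gg$ discloses what $\gg'$ does. In addition, for $Q\subset\Lambda_n$, it discloses the coin of $Q$ at the same time as $\kk^i$, where $i$ has the parity of $n$.
\end{itemize}
On $\oc{0,\tau}$, each predictable $\sigma$-algebra is generated by $t$ and the list of items disclosed strictly before $t$. After $\tau$ all the filtrations agree. The $\Lambda_n$ are $\gg'$-intervals, and the times $a(Q_n)$ announce $\tau$.

\emph{Coincidence.} Put $\nu(t)=n$ for $t\in\Lambda_n$, and $\nu(\tau)=\infty$, which we count as even. Thus $\nu(t)$ is the first generation at which the dyadic interval containing $t$ selects the half not containing $t$. The coins known to $\gg'$ before $t$ are determined by $t$ and $\nu(t)$. So $\gg'$ coincides with $\ff$ on each of the countably many sets
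\begin{equation}\label{count}
\{t\le\tau,\ \nu(t)=n,\ \xi=e\},\qquad 0\le n\le\infty,\quad e=\pm1 .
\end{equation}
We claim that $\gg$ coincides with $\kk^i$ on each of the four sets
\begin{equation}\label{four}
\{t\le\tau,\ \nu(t)\equiv i\ (\mathrm{mod}\ 2),\ \xi=e\},\qquad i=1,2,\quad e=\pm1 .
\end{equation}
At such a time $t$, both filtrations know all the coins inside $\Lambda_l$ for $l<\nu(t)$. If $t<\tau$, they also know the same coins inside $\Lambda_{\nu(t)}$. The only further coins known to either belong to the intervals $Q_l$ with $l\le\nu(t)$. All of these are known to $\gg$, and they are determined by $t$ and $\nu(t)$. Finally, on \eqref{four} the value $\nu(t)$ can be read from $\kk^i$: it is the first generation of the parity of $i$ at which the interval containing $t$ selects the other half. This proves the claim.

\emph{The martingale property.} The sign $\xi$ is independent of $\mathcal K^i_{\tau-}$, so $M$ is a martingale in $\kk^i$, and hence in $\ff$. Let $\pi$ be the conditional law of $\tau$ given all the coins of the parity of $i$. It has no atoms, because the other digits of $\tau$ remain independent and fair.

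The event $\{\tau>t\}$ depends, almost surely, only on coins with $b(Q)>t$. So in the filtration generated by all the coins of the parity of $i$ and those with $b(Q)\le t$, we have $Z(\tau)_t=\pi((t,1])$. Enlarge this filtration by disclosing everything at $\tau$. The result contains $\kk^i$, and in it $\tau$ has the continuous compensator $-\log\pi((t\wedge\tau,1])$. Hence $\tau$ is totally inaccessible in $\kk^i$ and in $\ff$.

\emph{Concatenation.} Run independent copies of the block on the intervals $(1-2^{1-l},1-2^{-l}]$, $l\ge1$, and put
\[
M_t=\sum_l\frac{\xi_l}{l}\,\I_{\{\tau_l\le t\}}.
\]
This martingale is square integrable and satisfies (i), with the $\kk^i$ as the filtrations $\ff^i$. Unite the sets \eqref{four} with the same label over all blocks. What is left consists of the part of each block after $\tau_l$, together with $[1,\infty)$. It is $\ff$-predictable and all the filtrations coincide on it, so we add it to any one of the four sets.

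Statement (ii) holds because $M$ is constant on each $\Lambda_n$ and on the leftover pieces. Finally, $\xi_l$ is known to $\gg$ at the start of block $l$. The elementary process equal to $\xi_l$ on block $l$ for $l\le r$, and to zero afterwards, has integral $\sum_{l\le r}1/l$. This tends to infinity, which proves (iii). The same argument with $\gg'$ and the sets \eqref{count} proves the last assertion.
\end{proof}

We finish with a continuous example. It shows that Assumption \ref{hyp}(ii) cannot be dropped. It also shows that one cannot allow two remainders in place of one, even if $\gg$ coincides with $\ff$ on each.

\begin{pro}
There is a model satisfying Assumption \ref{hyp}{\rm(i)} and conditions {\rm(a)} and {\rm(b)}, in which $M$ is a Brownian motion in $\ff$ and in $\ff^0$, stopped at a fixed time, but is not a $\gg$-semimartingale. The remainder $D_0$ has Lebesgue-null sections. It is the union of two sets, on each of which $\gg$ coincides with $\ff$.
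\end{pro}

\begin{proof}
We again describe one block, on $(0,1]$, with a parameter $\delta\in(0,1]$. Let $W$ be a Brownian motion and $\eta$ an independent symmetric sign. Use the notation of Section \ref{inf} for $B=\eta W$, and let $\rho$ be the time of the overall minimum of $X$. Consider the filtrations $\ff$, $\ff^0$, $\hh$ and $\gg$ generated respectively by
\[
W_t,\qquad(W_t,\eta),\qquad(W_t,\eta,\uX_t),\qquad\big(W_t,\ \I_{\{\rho\le t\}}(\eta,\uX_t)\big).
\]
In all four, everything is disclosed at time $1$.

The filtration $\gg$ coincides with $\ff$ on $\oc{0,\rho\wedge1}$ and with $\hh$ after $\rho$. As cells we take $\oc{0,\rho\wedge1}$ and, for rational $q<1$, the intervals $\oc{q,T_q\wedge1}$ restricted to $\{\rho\le q\}$. The remainder lies in $\{t>\rho,\ X_t=\uX_t\}$. There $\gg$ coincides with $\ff^0$, and hence with $\ff$ once $\eta$ is fixed.

Put $Y^\pm_t=\pm W_t+\delta t-\min_{s\le t}(\pm W_s+\delta s)$. On $[0,1]$ these processes are bounded by $1+2\sup_{[0,1]}|W|$. For $t<1$,
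\[
Z_t=\P(\rho>t\mid\F_t)=\tfrac12\big(e^{-2\delta Y^+_t}+e^{-2\delta Y^-_t}\big),\qquad
d\cro{W,Z}_t=\delta\big(e^{-2\delta Y^-_t}-e^{-2\delta Y^+_t}\big)\,dt .
\]
It follows that $\P(\rho\le1)\le c\delta$ and $\E\int_0^1|d\cro{W,Z}|\le c\delta^2$, with $c$ universal. Before $\rho$ we have $\alpha=d\cro{W,Z}/Z$, and on the other cells $\alpha=-2\delta\eta\,dt$. Therefore
\[
\E|\alpha|((0,1])\le3c\delta^2 .
\]
On the other hand, by \eqref{pitman} and Proposition \ref{cell}, the $\gg$-drift of $W$ after $\rho$ is $2\eta(d\uX-\delta\,dt)$. Its variation is at least $2\zeta$, where $\zeta=\uX_1-\uX_0$. We have $\E\zeta=\delta$ and $0\le\zeta\le Y^+_1\vee Y_1^-$.

Now concatenate independent blocks. In block $n$ take $\delta_n=n^{-1/4}$, multiply $W$ by $c_n=n^{-3/4}$, and rescale time to length $c_n^2$. The resulting process $M$ is a Brownian motion in $\ff$ and $\ff^0$, stopped at $t_\infty=\sum c_n^2<\infty$. We add the cell $[t_\infty,\infty)$, on which all the filtrations coincide.

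Condition (b) holds because $\sum c_n\delta_n^2<\infty$. If $M$ were a $\gg$-semimartingale, the variation of its drift would be at least $2\sum c_n\zeta_n$. The terms $c_n\zeta_n$ are independent, have means $1/n$, and have summable variances. So the series diverges almost surely, a contradiction.
\end{proof}

\end{document}
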